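\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\uu}{\underline u}
\newcommand{\uz}{\underline z}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}

\title[Global stability of detonations in the Majda model]{The inviscid Majda model for detonation: global stability for arbitrary heat release and ignition function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For the inviscid Majda model with convex increasing flux, we show that every exothermic strong detonation is globally asymptotically orbitally stable in $L^\infty$, however steep the ignition function. The perturbations may be large and discontinuous. For step ignition and arbitrary flux, we determine exactly which exothermic waves are exponentially stable in weighted Sobolev norms.
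\end{abstract}

\maketitle

\section{Introduction}

Discontinuous traveling waves of hyperbolic balance laws have mostly been studied among piecewise smooth solutions \cite{DR,YZ,FR}. One shows that a small smooth perturbation creates no new shock, and that it decays. Blochas and Wheeler \cite{BW} did this for detonations of the inviscid Majda model with small heat release and step ignition, and left open the case of large amplitude. We settle that case for exothermic reactions. For convex increasing fluxes we also allow general ignition functions, and we require the perturbation to be neither small nor smooth.

\subsection{The inviscid Majda model}

The model \cite{M,F} reads
\begin{equation}\label{model}
u_t+f(u)_x=q\phi(u)z,\qquad z_t=-\phi(u)z .
\end{equation}
Here $u$ is a lumped gas-dynamical variable, $z$ is the fraction of unburned gas, $q$ is the heat release, and $f$ is smooth with $f(0)=0$. The reaction rate is included in the ignition function $\phi$. We always assume that $\phi$ is bounded, vanishes on $(-\infty,u_i]$ for some $u_i>0$, and is Lipschitz with positive infimum on each closed half-line contained in $(u_i,\infty)$. This covers the step $k\mathbf 1_{u>u_i}$ and the Arrhenius laws $ke^{-E/(u-u_i)}\mathbf 1_{u>u_i}$. No monotonicity is assumed.

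A \emph{strong detonation} is a solution $(\uu,\uz)(x-\sigma t)$, $\sigma>0$, whose profile equals $(0,1)$ on $\R^+$ and satisfies on $\R^-$
\begin{equation}\label{profile}
\sigma\uz'=\phi(\uu)\uz,\qquad f(\uu)=\sigma(\uu+q\uz-q),\qquad \uz(0)=1 .
\end{equation}
The function $\uu$ runs monotonically from the burned state $u_-=\uu(-\infty)$ to the von Neumann state $u_N=\uu(0^-)$. We require $f'(0)<\sigma$, and $u>u_i$, $f'(u)>\sigma$ for all $u$ in the closed interval between $u_-$ and $u_N$. Note that $f(u_N)=\sigma u_N$ and $f(u_-)=\sigma(u_--q)$.

For the Burgers flux, Jung and Yao \cite{JY} proved spectral stability for step ignition. Jung, Yang and Zumbrun \cite{JYZ} extended this to ignition functions obeying an upper bound on $(\ln\phi)'$, and asked about more general ones. Barker and Zumbrun \cite{BZ} investigated numerically Majda's question of whether steep Arrhenius kinetics produces oscillatory instabilities, and found none.

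On the nonlinear side, Levy \cite{Le} proved convergence to the wave for Riemann data, without smallness of $q$. For the related model of Rosales and Majda \cite{RM}, T. Li used characteristics and a maximum principle to prove convergence for Riemann data \cite{Li1}, and went on to treat the initiation problem \cite{Li2} and a class of data for a model with heat loss \cite{Li3}. The closest result to ours is \cite[Theorem 1.2]{BW}: for step ignition and small $|q|$, perturbations that are small in an exponentially weighted $H^2$ norm decay exponentially.

\subsection{Existence theory}

An \emph{entropy solution} is a pair $(u,z)\in C([0,\infty);L^1_{loc})$, bounded on bounded time intervals, such that
\[
z(t,x)=z_0(x)\exp\Big(-\int_0^t\phi(u(s,x))\,ds\Big)
\]
and $u$ is the Kruzhkov solution of the first equation of \eqref{model}. If $\phi$ is Lipschitz, the $L^1$ estimate of \cite{Kr} and Picard iteration give a unique entropy solution for all bounded data.

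When $\phi$ may be discontinuous, we use \emph{separated} data: $u_0\ge u_l$ on $\R^-$ and $u_0\le u_r$ on $\R^+$, for some $u_r<u_i<u_l$. Existence and uniqueness for these data are checked in Section \ref{s:char}.

For piecewise smooth solutions with shock at $x=\psi(t)$, write
\[
(v,\zeta)(t,x)=(u,z)(t,\psi(t)+x)-(\uu,\uz)(x),\qquad \R^*=\R\setminus\{0\}.
\]
We use the following result, \cite[Theorem 1.1]{BW}, which is adapted from \cite{Met}.

\begin{theorem}\label{t:local}
Let $\phi$ be a step and $s\ge2$ an integer. Let $(v_0,\zeta_0)\in H^{s+1/2}(\R)^2$ be supported away from $0$ and small in $L^\infty$. There is a unique maximal solution with a single shock, with $\psi\in C^{s+1}$ and $(v,\zeta)\in C^j_tH^{s-j}(\R^*)$ for $0\le j\le s$. It continues as long as $(v,\zeta)$ stays small in $L^\infty$ and bounded in $W^{1,\infty}(\R^*)$. Convergence of smooth data in $H^s$ implies convergence of the solutions in $L^2$ on a common interval of existence.
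\end{theorem}

\subsection{Main results}

We measure the initial perturbation by
\[
\omega(r)=\operatorname*{ess\,sup}_{|x|\ge r}\big(|u_0-\uu|+|z_0-\uz|\big),\qquad r\ge0 .
\]

\begin{theorem}\label{t:global}
Assume $f''>0$, $f'(0)\ge0$ and $q>0$, and let $(\uu,\uz)$ be any strong detonation. There is $\delta_0>0$ with the following property. Let $u_0,z_0\in L^\infty(\R)$ with $z_0\ge0$, and suppose that one of the following holds:
\begin{enumerate}
\item[(i)] $\omega(0)\le\delta_0$;
\item[(ii)] $\omega(r)\to0$ as $r\to\infty$, and either $\phi$ is Lipschitz or the data are separated.
\end{enumerate}
Then \eqref{model} has a unique global entropy solution. There are a Lipschitz function $\psi$ and constants $C,c>0$ such that, for almost every $t\ge0$,
\begin{equation}\label{main}
\big\|(u,z)(t,\psi(t)+\cdot)-(\uu,\uz)\big\|_{L^\infty(\R)}+|\psi'(t)-\sigma|\le C\big(\omega(ct)+\omega(0)e^{-ct}\big).
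\end{equation}
In case {\rm(i)}, $C$ and $c$ do not depend on the data.
\end{theorem}

Thus the wave is Lyapunov stable in unweighted $L^\infty$. For Lipschitz $\phi$ it attracts all bounded data with $z_0\ge0$ and the same end states, so no pulsating detonation connects these states. Exponentially or algebraically localized perturbations decay exponentially or algebraically in time. If $\omega$ is integrable, $\psi(t)-\sigma t$ has a limit.

Our second result is set in the framework of \cite{BW}, where the flux is arbitrary. Let $\|w\|^2_{H^2_\eps}=\sum_{j\le2}\int_{\R^*}e^{\eps|x|}|\partial_x^jw|^2dx$.

\begin{theorem}\label{t:sharp}
Let $\phi=k\mathbf 1_{u>u_i}$, let $(\uu,\uz)$ be a strong detonation, and let $0<\eps<2k/\sigma$. Suppose that
\begin{equation}\label{crit}
|u_N-u_-|+|q|<u_N .
\end{equation}
Then there are $\delta_0,C,\vartheta>0$ such that every $(v_0,\zeta_0)\in(H^{5/2}(\R)\cap H^2_\eps)^2$ supported away from $0$, with $\|(v_0,\zeta_0)\|_{H^2_\eps}<\delta_0$, gives a global piecewise smooth solution, and
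\begin{equation}\label{weighted}
\|(v,\zeta)(t)\|_{H^2_\eps}+|\psi'(t)-\sigma|\le Ce^{-\vartheta t}\|(v_0,\zeta_0)\|_{H^2_\eps}.
\end{equation}
If $q>0$, condition \eqref{crit} reads $q<u_-$, and it is also necessary for this conclusion.
\end{theorem}

Condition \eqref{crit} holds for small $|q|$ and the constants are locally uniform in $q$, so this contains \cite[Theorem 1.2]{BW}. For $q>0$ the condition is equivalent to $f(u_-)>0$, which holds for every wave when $f$ is increasing on $[0,\infty)$. It can fail for other fluxes: take $f(u)=u^2/2-u$, $u_i=1$, $\sigma=1/4$ and $q=3$, so that $u_-=3/2$ and $u_N=5/2$.

\subsection{Discussion and open problems}

The proof of Theorem \ref{t:global} has three parts. First, Dafermos' generalized characteristics \cite{Da} and a comparison of Lax--Hopf type show that a single front forms. Second, behind this front the solution is close to a function that is monotone in time. To construct it we use $x$ as the evolution variable, as in \cite{RM}.

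The third part contains the main new idea. We find two quantities $A$ and $B$ that vanish on the wave and relax toward each other at nonnegative rates; see Lemma \ref{l:AB}. The derivative of $\phi$ does not enter their equations. The rate for $B$ has a bounded integral along characteristics, so $B$ keeps a fixed fraction of the value it had in the burned gas. This gives a strict maximum principle, in the manner of Doeblin's argument for Markov chains.

Theorem \ref{t:sharp} follows from a weighted $L^1$ estimate and a damping estimate. The latter uses a weight taken from \cite{BW}.

We do not treat Chapman--Jouguet waves, for which $f'(u_-)=\sigma$, nor large data for nonconvex fluxes. We do not claim that \eqref{crit} is necessary when $q<0$. The questions raised in \cite{BW} about the ZND system and the vanishing viscosity limit are not addressed.

\section{Formation of the front}

\subsection{Setup}

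The hypotheses of Theorem \ref{t:global} are in force in this section and the next. They give $f(u_-)>0$, hence $u_->q$. Fix $u_*\in(\max\{u_i,q\},u_-)$ with $c_*:=f'(u_*)>\sigma$, and fix $\sigma_1\in(\sigma,c_*)$. Set
\[
\phi_*=\inf_{[u_*,\infty)}\phi,\qquad \phi^*=\sup\phi,\qquad \alpha=\phi_*/\sigma_1 .
\]
On $\R^-$ we have $0\le\uz\le e^{\alpha x}$ and $0\le\uu-u_-\le Ce^{\alpha x}$. The number $\epsilon_0<\min\{u_i,u_--u_*\}$ is small and depends only on the model and the wave. The letters $C,c$ denote positive constants that may change from line to line.

Since $(u+qz)_t+f(u)_x=0$, there is a locally Lipschitz function $V$ with
\[
V_t=f(u),\qquad V_x=q-u-qz,\qquad V(0,0)=0 .
\]
Almost everywhere bounds on its derivatives can be integrated along a given segment, by passing to the limit from parallel segments.

We use the Rankine--Hugoniot condition in the following form. Suppose that, near a point of a Lipschitz curve $x=\psi(t)$, the function $u$ takes values in disjoint compact intervals $I_1$ on the left and $I_2$ on the right. Then for almost every nearby $t$,
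\begin{equation}\label{RH}
\psi'(t)=\frac{f(u_1)-f(u_2)}{u_1-u_2}\quad\text{for some }u_1\in I_1,\ u_2\in I_2 .
\end{equation}
Indeed, the source is bounded, so the two weak traces of $f(u)-\psi'u$ agree. Each trace lies in the image of the corresponding interval.

\subsection{Characteristics}\label{s:char}

Assume for now that $\phi$ is Lipschitz. The \emph{characteristic} through $(t,x)$ is the solution on $[0,t]$ of
\begin{equation}\label{char}
\dot\xi=f'(w),\qquad \dot w=q\phi(w)z(s,\xi),\qquad (\xi,w)(t)=(x,u(t,x)).
\end{equation}
It is uniquely defined, and $w$ is nondecreasing. If $w(t)\le u_i$, then $w$ is constant. Otherwise $w>u_i$ throughout and $\dot\xi\ge f'(u_i)>0$. With $\xi$ as independent variable, the system is then Lipschitz in $(s,w)$ and measurable in $\xi$. We call $y=\xi(0)$ the \emph{foot}.

\begin{lemma}\label{l:char}
There are locally Lipschitz curves $\gamma_j\le\gamma_{j+1}$, $j\in\mathbb Z$, with $\gamma_j(0)=j$, such that the following holds for every $t>0$ and almost every $x$.
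\begin{enumerate}
\item[(a)] The value $w(0)$ lies between the essential lower and upper limits of $u_0$ at $y$.
\item[(b)] If $x<\gamma_j(t)$, then $\xi\le\gamma_j$ on $[0,t]$, and the lower limit in {\rm(a)} may be taken within $(-\infty,j)$. If $x>\gamma_j(t)$, then $\xi\ge\gamma_j$, and the upper limit may be taken within $(j,\infty)$.
\item[(c)] $V(t,x)-V(0,y)=\int_0^t\big[f(w)-f'(w)(w+qz(s,\xi)-q)\big]ds$.
\end{enumerate}
\end{lemma}

\begin{proof}
Extend $z$ by $z_0$ for negative times, and let $z^n$ be its mollifications. Since $z$ is Lipschitz in time, $\sup_{s\le t}|z^n-z|(s,\cdot)\to0$ in $L^1_{loc}$. Let $\phi^n\ge0$ be smooth and uniformly Lipschitz, vanish below $u_i$, and converge uniformly to $\phi$. Let $u_0^n$ be the cell average of $u_0$ on the grid $n^{-1}\mathbb Z$. By \cite{Kr}, the entropy solutions of
\[
u^n_t+f(u^n)_x=q\phi^n(u^n)z^n,\qquad u^n(0)=u^n_0,
\]
converge to $u$ in $C([0,t];L^1_{loc})$.

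These solutions are locally $BV$, the flux is strictly convex and the coefficients are smooth. The theory of \cite{Da} (see also \cite[Section 11.9]{Db}) therefore gives two facts. First, from each continuity point of $u^n(t,\cdot)$ issues a backward solution $(\xi^n,w^n)$ of the classical characteristic system. Along it both traces of $u^n$ equal $w^n$ at positive times, and
\[
u_0^n(\xi^n(0)^-)\le w^n(0)\le u_0^n(\xi^n(0)^+).
\]
Second, forward generalized characteristics exist, and they are unique when issued at a positive time.

Choose a forward characteristic $\gamma^n_j$ from $(0,j)$. These curves are ordered and locally uniformly Lipschitz, and $\xi^n$ cannot cross them. Along a subsequence they converge to curves $\gamma_j$.

Fix $t$, and extract further so that $u^n(t,x)\to u(t,x)$ for almost every $x$. For such $x$, continuous dependence for \eqref{char} gives $(\xi^n,w^n)\to(\xi,w)$ uniformly. This yields (a) and (b).

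For (c), integrate the equation for $u^n$ over the region between $\xi^n$ and a generic vertical line to its left. The flux through $\xi^n$ is $f(w^n)-f'(w^n)w^n$, and all terms converge. In the limit, write $q\phi(u)z=-qz_t$ and apply Fubini's theorem to obtain (c).
\end{proof}

For separated data, the lemma gives $u\ge u_l$ to the left of $\gamma_0$ and $u\le u_r$ to its right. If $\phi$ is not Lipschitz, take $u_l\le u_*$ and modify $\phi$ on $(u_i,u_l)$ into a Lipschitz ignition function. The resulting solution avoids $(u_r,u_l)$, so it solves the original problem. It is unique by the $L^1$ estimate, because $|\phi(u)-\phi(u')|\le C|u-u'|$ for all $u'$ when $u\notin(u_r,u_l)$. Data in case (i) are separated, with $u_l=u_*$. We may therefore assume from now on that $\phi$ is Lipschitz.

\subsection{Absorption of the initial disturbance}

\begin{proposition}\label{p:front}
If $\omega(r)\to0$, there is a point $(t_0,x_0)$ such that $u(t_0,x)\ge u_--\epsilon_0$ for $x<x_0$ and $|u(t_0,x)|\le\epsilon_0$ for $x>x_0$.
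\end{proposition}

\begin{proof}
Choose an integer $R\ge1$ such that $u_0\ge u_--\epsilon_0$ for $x<-R$ and $|u_0|\le\epsilon_0$ for $x>R-1$. By Lemma \ref{l:char}, the same inequalities hold for $u$ to the left of $\gamma:=\gamma_{-R}$ and to the right of $\gamma_R$. It suffices to show that these two curves meet. Suppose they never do. Below, $o$ denotes a term that is $o(t+|\gamma(t)|)$ as $t\to\infty$.

Characteristics between the two curves have their feet in $[-R,R]$. By convexity, the integrand in Lemma \ref{l:char}(c) is at most $f(u_*)-(u_*-q)\dot\xi-qz\dot\xi$. The last term is nonpositive unless $\xi$ is a straight line moving left. In that case its integral is at most $q\int_x^Rz_0$, which is $o(|x|)$ as $x\to-\infty$. Letting $x\downarrow\gamma(t)$, we get
\begin{equation}\label{upper}
V(t,\gamma(t))\le tf(u_*)-(u_*-q)\gamma(t)+o .
\end{equation}

The speed $\sigma_*=f(u_*)/(u_*-q)$ lies in $(f'(0),\sigma)$, because $f(u)-\sigma(u-q)$ increases to $0$ on $[u_*,u_-]$. Fix $\sigma_2\in(\sigma_*,\sigma)$. If $\gamma(t)\ge\sigma_2t$ and $t$ is large, the right side of \eqref{upper} is at most $-c(t+\gamma(t))$. On the other hand,
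\[
V_t+f'(0)V_x\ge-qf'(0)|z_0-1|,
\]
and the segment of speed $f'(0)$ ending at $(t,\gamma(t))$ lies in $x\ge(\sigma_2-f'(0))t$. Since $V(0,y)=o(y)$ as $y\to+\infty$, integration along this segment gives $V(t,\gamma(t))\ge o$, a contradiction. Hence $\gamma(t)<\sigma_2t$ for all large $t$.

It follows that there are arbitrarily large $t$ at which $\gamma(s)-\sigma_1s$ attains its minimum over $[0,t]$. For such $t$, the line of speed $\sigma_1$ through $(t,\gamma(t))$ lies to the left of $\gamma$ on $[0,t]$. Consider the segment of speed $c_-=f'(u_-)>\sigma_1$ ending at the same point. Its point at time $s$ has been burning at rate at least $\phi_*$ for a time at least $\min\{s,(c_-/\sigma_1-1)(t-s)\}$. So $\int z\,ds\le C$ along it. By convexity,
\[
V_t+c_-V_x\ge f(u_-)-c_-(u_--q)-qc_-z .
\]
Also $V(0,y)=-(u_--q)y+o(|y|)$ as $y\to-\infty$. Therefore
\[
V(t,\gamma(t))\ge tf(u_-)-(u_--q)\gamma(t)+o .
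\]
Together with \eqref{upper} and $f(u_-)-f(u_*)\ge c_*(u_--u_*)$, this gives $c_*t-\gamma(t)\le o$. That is impossible, since $\gamma(t)<\sigma_2t$ and $\sigma_2<c_*$.
\end{proof}

\subsection{A priori bounds}

Suppose now that
\begin{equation}\label{P1}
u_0\ge u_--\epsilon_0\ \text{ on }\R^-,\qquad |u_0|\le\epsilon_0\ \text{ on }\R^+,
\end{equation}
and put $\psi=\gamma_0$. By Lemma \ref{l:char}, $u\ge u_--\epsilon_0$ behind $\psi$ and $|u|\le\epsilon_0$ ahead of it. For small $\epsilon_0$, \eqref{RH} and convexity give
\begin{equation}\label{fast}
\psi'\ge\frac{f(u_*)-f(-\epsilon_0)}{u_*+\epsilon_0}\ge f'(\epsilon_0)+c .
\end{equation}
In particular $\psi$ is increasing, and $z=z_0$ ahead of it. Suppose in addition that, for some $K\ge\|z_0\|_\infty$,
\begin{equation}\label{P2}
\max\{u_0-u_-,\,z_0\}\le\epsilon_0+Ke^{\alpha x}\ \text{ on }\R^-,\qquad |z_0-1|\le\epsilon_0\ \text{ on }\R^+ .
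\end{equation}

\begin{proposition}\label{p:coarse}
Under \eqref{P1} and \eqref{P2}, there is a constant $C_K$ such that $u\le C_K$, $\psi'\le C_K$, and
\begin{equation}\label{slow}
\psi(t)-\psi(s)\le\sigma_1(t-s)+C_K\qquad(0\le s\le t).
\end{equation}
\end{proposition}

\begin{proof}
In this proof $C$ does not depend on $K$ or $\epsilon_0$. Fix $t$, let $t'$ minimize $\psi(s)-\sigma_1s$ on $[0,t]$, and set $\ell(s)=\psi(t')+\sigma_1(s-t')$. Then $\ell\le\psi$ on $[0,t]$, so the gas to the left of $\ell$ burns at rate at least $\phi_*$. Treating separately the cases $x<\ell(0)$, $\ell(0)\le x<\ell(s)$ and $x\ge\ell(s)$, we find
\[
z(s,x)\le\epsilon_0e^{-\phi_*s}+Ke^{\alpha(x-\ell(s))},\qquad s\le t .
\]
Characteristics behind the front have speed at least $c_*>\sigma_1$. Integrating \eqref{char} therefore gives
\begin{equation}\label{ubound}
u(s,x)\le u_-+C\epsilon_0+CKe^{\alpha(x-\ell(s))},\qquad s\le t,\quad x<\psi(s).
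\end{equation}

Put $x'=\psi(t')$ and $L=\psi(t)-x'$. We have
\begin{align*}
V(t,x')-V(t',x')&\le(f(u_-)+C\epsilon_0)(t-t')+C_K,\\
V(t,x')-V(t,\psi(t))&\ge(u_--q-\epsilon_0)L,\\
|V(t,\psi(t))-V(t',x')|&\le C\epsilon_0(L+t-t').
\end{align*}
The first inequality follows from \eqref{ubound}, and the second from $u\ge u_--\epsilon_0$ and $z\ge0$. The third holds because $|\nabla V|\le C\epsilon_0$ ahead of the front.

Since $f(u_-)=\sigma(u_--q)$ and $\sigma<\sigma_1$, for small $\epsilon_0$ these give $L\le\sigma_1(t-t')+C_K$. In other words, $\psi(t)-\ell(t)\le C_K$. This proves \eqref{slow}, because $\ell\le\psi$. Now \eqref{ubound} with $s=t$ bounds $u$, and \eqref{RH} bounds $\psi'$.
\end{proof}

It is enough to prove Theorem \ref{t:global} for data satisfying \eqref{P1} and \eqref{P2}. In case (i) these hold, with $K$ independent of the data, if $\delta_0\le\epsilon_0$.

In case (ii), restart the solution at the point given by Proposition \ref{p:front}. The new data satisfy \eqref{P1}, and $z(t_0,x)=z_0(x)$ for large $x$. By \eqref{fast}, after a further finite time we have $|z-1|\le\epsilon_0$ ahead of the front. Restart once more, with the front at the origin. Characteristics have bounded speed during the elapsed time, so by \eqref{char} and Lemma \ref{l:char}(a) the new modulus is at most $C(\omega(r/2)+e^{-\alpha r/2})$. Thus \eqref{P2} holds for some $K$. Moreover, \eqref{main} for the new data implies \eqref{main} for the original ones, with other constants and any Lipschitz extension of $\psi$ to earlier times.

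\section{Stability for general ignition functions}

\subsection{Setup}

Assume \eqref{P1} and \eqref{P2}. Constants may now depend on $K$. We may assume $\omega(0)>0$, since otherwise the solution is the wave itself. Let $g$ be the inverse of $f$ on $[u_*,\infty)$, and set
\[
p_-=f(u_-)>0,\qquad \vp=\phi\circ g,\qquad H(p)=\int_{p_-}^p\frac{dp'}{\vp(p')},\qquad Z(p)=\frac p\sigma-g(p)+q .
\]
Then $Z(p_-)=0$, $Z'=1/\sigma-g'\ge c$ and $Z''=-g''>0$. By \eqref{profile}, $q\uz=Z(f(\uu))$ on $\R^-$.

Let $T(x)=\psi^{-1}(x)$ for $x\ge0$ and $T(x)=x/\sigma$ for $x<0$. Define the \emph{age} $a=t-T(x)$ and the regions
\[
\cD=\{t\ge0,\ x\le\psi(t)\},\qquad \Omega=\cD\cap\{x\ge0\}.
\]
By \eqref{slow}, $T(x)-T(x')\ge(x-x')/\sigma_1-C$ for $x'\le x$. Hence, along any curve with $0\le dt/dx\le1/c_*$,
\begin{equation}\label{sep}
a(x')\ge a(x)+c(x-x')-C\qquad(x'\le x).
\end{equation}

For a small $\beta>0$, to be fixed at the end, put
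\[
\theta(t)=\sup_{0\le s\le t}e^{-\beta(t-s)}\omega(\beta s).
\]
This function is positive and nonincreasing, with $\theta(0)=\omega(0)$. It satisfies
\begin{equation}\label{theta}
\begin{gathered}
\theta(s)\le e^{\beta(t-s)}\theta(t)\quad(s\le t),\\
\omega(\beta t)\le\theta(t)\le\omega(\beta t/2)+\omega(0)e^{-\beta t/2}.
\end{gathered}
\end{equation}
We will bound the left side of \eqref{main} by a multiple of $\theta(t)$. The constants $C,c$ are uniform for small $\beta$.

By \eqref{fast}, characteristics ahead of the front at time $t$ have their feet in $y\ge ct$. Therefore
\begin{equation}\label{ahead}
|u|+|z-1|\le C\theta(t)\qquad\text{for }x>\psi(t).
\end{equation}

\subsection{A monotone approximation}

We construct functions $p$ and $\tilde z$ that approximate $f(u)$ and $z$ on $\cD$. For $x\le0$ we use the wave itself:
\[
p=f(\uu(x-\sigma t)),\qquad \tilde z=\uz(x-\sigma t).
\]
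For $x>0$, let $\eta(x)=\min\{1,\theta(T(x))\}$ and
\[
\rho(t,x)=\frac1{\eta(x)}\int_t^{t+\eta(x)}\phi(u(s,x))\,ds\qquad(t\ge T(x)).
\]
Put $\rho(t,x)=\rho(T(x),x)$ for $t<T(x)$, and
\[
\tilde z(t,x)=\exp\Big(-\int_{T(x)}^t\rho(s,x)\,ds\Big).
\]
Then $\phi_*\le\rho\le\phi^*$, and $\rho$ is Lipschitz in $t$, locally uniformly in $x$.

Let $P(\tau)=f(\uu(-\sigma\tau))$ for $\tau>0$, extended affinely to a nonincreasing $C^1$ function on $\R$. For each $\tau\in\R$, solve for $x\ge0$
\begin{equation}\label{flow}
\frac{dt}{dx}=g'(p),\qquad \frac{d}{dx}H(p)=q\tilde z(t,x),\qquad (t,p)|_{x=0}=(\tau,P(\tau)).
\end{equation}
In the unknowns $t$ and $h=H(p)$, the right side is $C^1$ in $(t,h)$ and measurable in $x$. The solutions are global, since $0<g'\le1/c_*$. They are $C^1$ in $\tau$, with
\[
\partial_xt_\tau=g''\vp\,h_\tau,\qquad \partial_xh_\tau=-q\rho\tilde z\,t_\tau .
\]
Because $g''<0$, the inequalities $t_\tau\ge1$ and $h_\tau\le0$ persist. The curves \eqref{flow} therefore foliate $\{x\ge0\}$ and define a locally Lipschitz function $p(t,x)\ge p_-$. The function
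\[
b:=-\partial_tH(p)=-h_\tau/t_\tau
\]
is continuous and nonnegative. With $D=\partial_x+g'(p)\partial_t$ denoting differentiation along these curves,
\begin{equation}\label{pb}
Dp=q\vp\tilde z,\qquad p_t=-\vp b,\qquad Db=q\rho\tilde z-\vp Z''b^2 .
\end{equation}
Here and below, $\vp$, $g$, $Z$ and their derivatives are evaluated at $p$. Along any Lipschitz graph $t=t(x)$ we have, for almost every $x$,
\begin{equation}\label{chain}
\frac d{dx}H(p)=q\tilde z-\big(t'(x)-g'\big)b .
\end{equation}

Formula \eqref{chain} also holds for $x<0$, where $p$ is the exact wave. There, by \eqref{profile} and the convexity of $Z$,
\begin{equation}\label{onwave}
q\tilde z=Z,\qquad b=Z/Z'\le p-p_- .
\end{equation}
The statement about $b$ extends to $x=0$, $t\ge0$.

Follow a curve \eqref{flow} backward from a point of $\Omega$. By \eqref{sep}, $a\ge-C$ along it, so $\tilde z\le Ce^{-\phi_*a}$. Its label is $\tau=a(0)$. Integrating $DH(p)=q\tilde z$ and $Db\le q\phi^*\tilde z$, and using \eqref{sep} again, we obtain
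\begin{equation}\label{tail}
\tilde z+(p-p_-)+b\le Ce^{-\phi_*a}\qquad\text{on }\cD .
\end{equation}
For $x<0$ this is the decay of the profile.

\subsection{Comparison with the solution}

Write $\tilde u=g(p)$.

\begin{lemma}\label{l:compare}
For every $t$ and almost every $x<\psi(t)$, we have $|u-\tilde u|+|z-\tilde z|\le C\theta(t)$.
\end{lemma}

\begin{proof}
Let $x>0$. The integrals of $\rho$ and $\phi(u)$ from $T(x)$ to $t$ differ by at most $\phi^*\eta(x)$. Also $|z_0(x)-1|\le\omega(x)\le\theta(T(x))$, because $x\ge cT(x)$. Thus
\begin{equation}\label{zplus}
|z-\tilde z|\le C\theta(T(x))e^{-\phi_*a}\le C\theta(t)e^{-\phi_*a/2}\qquad\text{on }\Omega .
\end{equation}

Next take the characteristic $(\xi,w)$ through any point $(t,x)$ behind the front to which Lemma \ref{l:char} applies. It stays in $\cD$, and $u_*\le w\le C$. By \eqref{char} and \eqref{chain}, the difference $\Delta=H(f(w))-H(p)$ satisfies
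\[
|d\Delta/dx|\le q|z-\tilde z|+Cb|\Delta| .
\]
The integral of $b$ along the curve is bounded, by \eqref{sep} and \eqref{tail}. Gronwall's inequality and Lemma \ref{l:char}(a),(b) give
\begin{equation}\label{duh}
|u-\tilde u|(t,x)\le C\omega(|y|/2)+C\int_0^t|z-\tilde z|(s,\xi(s))\,ds .
\end{equation}

Let $d(s)=\|(u-\tilde u)(s)\|_{L^\infty(\R^-)}$. For $x<0$, the formula for $z$ gives
\[
|z-\tilde z|(s,x)\le e^{-\phi_*s}\Big(\omega(|x|)+Ce^{\alpha x}\int_0^sd\Big).
\]
Characteristics ending in $x<0$ stay there, so \eqref{duh} implies
\[
d(t)\le C\omega(0)+C\int_0^te^{-\phi_*s}d(s)\,ds .
\]
Hence $d\le C\omega(0)$, and
\begin{equation}\label{zminus}
|z-\tilde z|(s,x)\le e^{-\phi_*s}\big(\omega(|x|)+C\omega(0)se^{\alpha x}\big)\qquad(x<0).
\end{equation}
With \eqref{zplus}, this proves the bound on $z-\tilde z$.

It remains to estimate the right side of \eqref{duh}. Where $\xi(s)>0$, the integrand is at most $C\theta(s)e^{-c(t-s)}$, by \eqref{zplus} and \eqref{sep}. This part contributes $C\theta(t)$.

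Where $\xi(s)\le0$, we use $\xi(s)\le\psi(t)-c_*(t-s)$ and \eqref{slow} to get $|\xi(s)|\ge ct-C(1+s)$. By \eqref{theta}, for small $\beta$,
\[
\omega(|\xi(s)|/2)\le e^{C\beta(1+s)}\theta(t),\qquad
se^{-\phi_*s-\alpha|\xi(s)|}\le Ce^{-ct}e^{-\phi_*s/2}.
\]
Since $\omega(0)e^{-\beta t}\le\theta(t)$, these bound $\omega(|y|/2)$ and the integral of \eqref{zminus} by $C\theta(t)$.
\end{proof}

We record two consequences. By \eqref{RH}, \eqref{ahead} and the lemma, almost everywhere on the front
\begin{equation}\label{speed}
T'=g(p)/p+O(\theta).
\end{equation}
By the lemma and \eqref{tail}, $|\rho-\vp|\le C\theta(t)+C\eta(x)e^{-\phi_*a}\le C\theta(t)$ on $\Omega$. Hence
\begin{equation}\label{rem}
\cR:=q(\rho-\vp)\tilde z=O\big(\theta(t)e^{-\phi_*a}\big)\qquad\text{on }\Omega .
\end{equation}

\subsection{The maximum principle}

Set $\Gamma(p)=g(p)/p-g'(p)$. Strict convexity of $f$ gives $\Gamma\ge c$ on $\Omega$.

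\begin{lemma}\label{l:t1}
There is $t_1\ge0$ such that every backward curve \eqref{flow} from a point of $\Omega_1:=\Omega\cap\{t\ge t_1\}$ stays in $\Omega$ until it reaches $x=0$, and $p-b\ge p_-/2$ along it. In case {\rm(i)}, with $\delta_0$ small, one can take $t_1=0$.
\end{lemma}

\begin{proof}
By \eqref{speed}, $T'-g'\ge c-C\theta$ on the front. So a backward curve cannot leave $\Omega$ at a time when $\theta$ is small. By \eqref{sep}, a curve issued at time $t$ can meet the front only at times $s\ge t-C$. In case (i) $\theta\le\delta_0$ at all times, and in case (ii) $\theta\to0$. This proves the first assertion.

By \eqref{pb},
\begin{equation}\label{pminusb}
D(p-b)=\vp Z''b^2-\cR\ge-|\cR| .
\end{equation}
At $x=0$ we have $p-b\ge p_-$ by \eqref{onwave}. The integral of $|\cR|$ along the curve is at most $C\theta(t)$, by \eqref{rem}, \eqref{sep} and \eqref{theta}. This proves the second assertion.
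\end{proof}

Define
\[
m_1=Z-q\tilde z,\qquad m_2=Z-Z'b,\qquad A=\frac{m_1}{p},\qquad B=\frac{m_2}{p-b}.
\]
By \eqref{onwave}, $A$ and $B$ vanish on the wave. The first measures the distance from the algebraic relation in \eqref{profile}. The second measures the error in the slope.

\begin{lemma}\label{l:AB}
On the curves of Lemma \ref{l:t1}, and in particular on $\Omega_1$,
\begin{align}
A_t&=\vp\,\frac{p-b}{p}\,(B-A)+O(|\cR|),\label{eqA}\\
DB&=\kappa\,(A-B)+O(|\cR|),\qquad \kappa=\frac{\vp Z''bp}{p-b}\ge0 .\label{eqB}
\end{align}
Along the front, for $t\ge t_1$,
\begin{equation}\label{eqF}
\frac{dA}{dx}=\Gamma\vp\,\frac{p-b}{p}\,(B-A)+O(\theta).
\end{equation}
\end{lemma}

\begin{proof}
Note that $m_2-m_1=q\tilde z-Z'b$, and that
\begin{equation}\label{alg}
m_2-m_1+bA=(p-b)(B-A),\qquad m_1-m_2-bB=p(A-B).
\end{equation}
From \eqref{pb} and $q\rho\tilde z=q\vp\tilde z+\cR$, we compute
\begin{align*}
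\partial_tm_1&=-Z'\vp b+q\rho\tilde z=\vp(m_2-m_1)+\cR,\\
Dm_2&=(Z'-Z''b)q\vp\tilde z-Z'(q\rho\tilde z-\vp Z''b^2)=\vp Z''b(m_1-m_2)-Z'\cR .
\end{align*}
With $p_t=-\vp b$ and \eqref{pminusb}, this gives
\begin{align*}
pA_t&=\vp(m_2-m_1+bA)+\cR,\\
(p-b)DB&=\vp Z''b(m_1-m_2-bB)+(B-Z')\cR .
\end{align*}
Now \eqref{alg} yields \eqref{eqA} and \eqref{eqB}.

On the front $\tilde z=1$, so $A=1/\sigma-g(p)/p$. Hence $dA/dp=\Gamma/p$ and $\Gamma=Z'-A$ there. By \eqref{chain} and \eqref{speed},
\[
\frac{dp}{dx}=\vp(q-\Gamma b)+O(\theta)=\vp(m_2-m_1+bA)+O(\theta).
\]
The first identity in \eqref{alg} gives \eqref{eqF}.
\end{proof}

\begin{proposition}\label{p:AB}
For $\beta$ small enough, there is $M$ such that $|A|+|B|\le M\theta(t)$ on $\Omega_1$. In case {\rm(i)}, $M$ is independent of the data.
\end{proposition}

\begin{proof}
Fix $t_2>t_1$. Let $M_A$ be the essential supremum of $|A|/\theta$ on $\Omega\cap\{t\le t_2\}$, and let $M_B$ be that of $|B|/\theta$ on $\Omega_1\cap\{t\le t_2\}$. Both are finite.

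Integrate \eqref{eqB} along the curve \eqref{flow} ending at $(t,x)\in\Omega_1$. It starts with $B=0$ at $x'=0$. By \eqref{tail} and \eqref{sep}, $\kappa(x')\le Ce^{-c(x-x')}$ along it. Therefore
\[
\int_0^x\kappa(x')e^{-\int_{x'}^x\kappa}dx'=1-e^{-\int_0^x\kappa}\le\nu
\]
for a constant $\nu<1$ independent of $\beta$. At $x'$ the weight is at most $e^{\beta(x-x')/c_*}\theta(t)$, and $\int_0^x\kappa\,(e^{\beta(x-x')/c_*}-1)\,dx'\le C\beta$. The remainder contributes $C\theta(t)$, as in Lemma \ref{l:t1}. Thus
\begin{equation}\label{MB}
M_B\le(\nu+C\beta)M_A+C .
\end{equation}

To estimate $A$ at $(t,x)\in\Omega_1$, use the path $s\mapsto(s,\min\{x,\psi(s)\})$ for $t_1\le s\le t$. It follows the front until time $T(x)$ and is vertical afterwards. By \eqref{eqA} and \eqref{eqF}, along this path
\[
\dot A=\lambda(s)(B-A)+O(\theta(s)),\qquad\lambda\ge c_0,
\]
with $c_0>0$ independent of $\beta$. The substitution $\Lambda=\int_s^t\lambda\ge c_0(t-s)$ shows that
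\[
\int_{t_1}^t\lambda(s)e^{-\int_s^t\lambda}e^{\beta(t-s)}ds\le\int_0^\infty e^{-(1-\beta/c_0)\Lambda}d\Lambda=\frac{c_0}{c_0-\beta}.
\]
Let $M_1$ be the essential supremum of $|A|/\theta$ on $\Omega\cap\{t\le t_1\}$. It is finite, and $M_1=0$ when $t_1=0$ because $A=0$ at the origin. We obtain
\[
M_A\le M_1+\frac{c_0}{c_0-\beta}M_B+C .
\]
Fix $\beta$ so small that $c_0(\nu+C\beta)<c_0-\beta$. With \eqref{MB}, this bounds $M_A$ and $M_B$ independently of $t_2$.
\end{proof}

\subsection{Final steps}

\begin{proof}[Proof of Theorem \ref{t:global}]
Let $t\ge t_1$; implied constants may now depend on $M$. By Proposition \ref{p:AB} and \eqref{onwave}, $m_1$ and $m_2$ are $O(\theta(t))$ for $x<\psi(t)$. On the front, \eqref{speed} gives $T'=1/\sigma-A+O(\theta)$. Hence $\psi'(t)-\sigma=O(\theta(t))$.

Put $Y(x)=Z(p(t,x))$. By \eqref{chain} and $Z'+g'=1/\sigma$,
\[
Y_x=\vp Z'(q\tilde z+g'b)=\vp\Big(\frac Y\sigma-Z'm_1-g'm_2\Big)=\frac{\vp(Z^{-1}(Y))}{\sigma}\,Y+O(\theta(t)).
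\]
Also $Y(\psi(t))=q+O(\theta(t))$. The function $\underline Y(x)=q\uz(x-\psi(t))$ solves the same problem without the error terms. Consequently
\[
-\partial_x|Y-\underline Y|\le\big(-\phi_*/\sigma+C\underline Y\big)|Y-\underline Y|+C\theta(t).
\]
Since $\underline Y$ is integrable on $(-\infty,\psi(t))$, integration from $\psi(t)$ toward $-\infty$ gives $Y-\underline Y=O(\theta(t))$.

As $Z'\ge c$ and $q\tilde z=Y-m_1$, the pair $(\tilde u,\tilde z)(t,x)$ is within $O(\theta(t))$ of $(\uu,\uz)(x-\psi(t))$ behind the front. Lemma \ref{l:compare}, \eqref{ahead} and \eqref{theta} now give \eqref{main} for $t\ge t_1$. In case (i), $t_1=0$ and all constants are independent of the data. In case (ii), Proposition \ref{p:coarse} covers $t\le t_1$ after enlarging $C$.
\end{proof}

\section{Stability in weighted norms}

In this section we prove Theorem \ref{t:sharp}. The flux and the sign of $q$ are arbitrary, and we no longer use the notation of Sections 2 and 3.

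\subsection{Perturbations}

On $\R^-$ we have $\uz=e^{kx/\sigma}$, and all derivatives of $\uu$ are $O(e^{kx/\sigma})$. They belong to the weighted space because $\eps<2k/\sigma$.

We first take data in $C_c^\infty(\R^*)$, and work on a time interval on which $\|(v,\zeta)\|_{H^2_\eps}\le\delta$ with $\delta$ small. Put
\[
\chi=\psi'-\sigma,\qquad \bar\Lambda=\int_0^1f'(\uu+sv)\,ds-\psi' .
\]
Then $\bar\Lambda\ge c$ on $\R^-$ and $\bar\Lambda\le-c$ on $\R^+$. The equations are
\begin{equation}\label{pert}
\begin{aligned}
v_t+(\bar\Lambda v)_x&=kq\zeta+\chi\uu', &\quad \zeta_t-\psi'\zeta_x&=-k\zeta+\chi\uz' &&\text{on }\R^-,\\
v_t+(\bar\Lambda v)_x&=0, & \zeta_t-\psi'\zeta_x&=0 &&\text{on }\R^+ .
\end{aligned}
\end{equation}
Writing $[w]=w(0^-)-w(0^+)$, the jump conditions are
\begin{equation}\label{jump}
[\bar\Lambda v]=u_N\chi,\qquad [\zeta]=0 .
\end{equation}

\subsection{A weighted $L^1$ estimate}

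We have $\int_{\R^-}|\uu'|=|u_N-u_-|$ and $\int_{\R^-}\uz'=1$. By \eqref{crit}, we can choose $\lambda>|q|$ and then $\nu\in(0,\eps/2)$ such that
\[
I:=\int_{\R^-}e^{\nu|x|}(|\uu'|+\lambda\uz')\,dx<u_N,\qquad \lambda(k-2\nu\sigma)>k|q| .
\]
Let $\cN=\int_\R e^{\nu|x|}(|v|+\lambda|\zeta|)\,dx$. Multiply \eqref{pert} by the weight and by the signs of $v$ and $\zeta$, and integrate. The boundary terms in $\zeta$ cancel. Those in $v$ equal $-|\bar\Lambda v|(0^-)-|\bar\Lambda v|(0^+)$, which is at most $-u_N|\chi|$ by \eqref{jump}. Since $\psi'\le2\sigma$, the choice of $\lambda$ and $\nu$ absorbs the term $kq\zeta$. We obtain
\begin{equation}\label{L1}
\cN'\le-c\,\cN-(u_N-I)|\chi|\le-c\,\cN .
\end{equation}
Moreover $\cN(0)\le C\|(v_0,\zeta_0)\|_{H^2_\eps}$, because $\nu<\eps/2$.

\subsection{Damping estimate and nonlinear stability}

Let $\cT$ be the sum of the squares of the traces of $v,v_x,\zeta,\zeta_x$ at $0^\pm$. By \eqref{jump}, $\chi$ is a smooth function of $v(0^\pm)$ that vanishes at the origin. With \eqref{pert}, this gives $\chi^2+(\chi')^2\le C\cT$.

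Differentiating $[\zeta]=0$ in time gives $\psi'[\zeta_x]=k\zeta(0)-\chi\uz'(0^-)$. Differentiate once more, and use
\[
\partial_t[\zeta_x]=\psi'[\zeta_{xx}]-k\zeta_x(0^-)+\chi\uz''(0^-),\qquad \zeta_t(0)=\psi'\zeta_x(0^+).
\]
It follows that $[\zeta_{xx}]^2\le C\cT$.

Set $E_2=\|\zeta\|^2_{H^2_\eps(\R^-)}+2\|\zeta\|^2_{H^2_\eps(\R^+)}$. In $E_2'$, the boundary terms are
\[
\psi'\sum_{j\le2}\big(\partial_x^j\zeta(0^-)^2-2\partial_x^j\zeta(0^+)^2\big)\le C\cT .
\]
The interior coefficients are $\eps\psi'-2k<0$ on $\R^-$ and $-\eps\psi'<0$ on $\R^+$. Young's inequality handles the source, and we get
\[
E_2'\le-cE_2+C\cT .
\]

Now let $\Lambda=f'(\uu+v)-\psi'$, which has the same sign bounds as $\bar\Lambda$. For $j\le2$, on $\R^-$,
\begin{gather*}
(\partial_t+\Lambda\partial_x)\partial_x^jv=kq\,\partial_x^j\zeta+R_j,\\
|R_j|\le Ce^{kx/\sigma}|\chi|+C(e^{kx/\sigma}+\delta)\sum_{i\le j}|\partial_x^iv| .
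\end{gather*}
On $\R^+$ the same holds without the terms containing $\zeta$ or $e^{kx/\sigma}$. Following \cite{BW}, take $\varrho=e^{\eps x}$ on $\R^+$ and
\[
\varrho=\exp\Big(\eps|x|+M\int_x^0e^{ky/\sigma}dy\Big)\quad\text{on }\R^- .
\]
Set $E_1=\sum_{j\le2}\int_{\R^*}\varrho\,(\partial_x^jv)^2$. The boundary terms in $E_1'$ are nonpositive. We have $(\Lambda\varrho)_x\le(-c\eps+C\delta)\varrho$ on $\R^+$, and
\[
(\Lambda\varrho)_x\le\big(-c\eps-cMe^{kx/\sigma}+Ce^{kx/\sigma}+C\delta\big)\varrho\quad\text{on }\R^- .
\]
Taking $M$ large and then $\delta$ small, we obtain $E_1'\le-cE_1+CE_2+C\cT$.

For large $N$, the energy $E=E_1+NE_2$ is equivalent to $\|(v,\zeta)\|^2_{H^2_\eps}$ and satisfies $E'\le-cE+C\cT$. The embedding of $H^2$ in $C^1$ on $[-1,0]$ and $[0,1]$ is compact, so $\cT\le\eta E+C_\eta\cN^2$ for every $\eta>0$. Hence
\[
E'\le-cE+C\cN^2 .
\]
Together with \eqref{L1} and $\chi^2\le CE$, this gives \eqref{weighted} on the time interval considered. If $C\delta_0<\delta$, a continuity argument and Theorem \ref{t:local} show that the solution is global.

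For general data, approximate by functions in $C_c^\infty(\R^*)$. The bound passes to the limit by the $L^2$ convergence in Theorem \ref{t:local} and weak lower semicontinuity. The continuation criterion then gives global existence. All the choices made above are locally uniform in $q$.

\subsection{Beyond the threshold}

Let $q>0$. Then $\uu'>0$ on $\R^-$, and \eqref{crit} reads $q<u_-$. Suppose that $q\ge u_-$ and that the stability conclusion of Theorem \ref{t:sharp} holds.

Take $\zeta_0=0$ and a small nonzero $v_0\ge0$ in $C_c^\infty((-\infty,0))$. Then $v=\zeta=0$ on $\R^+$. By \eqref{jump}, $\zeta(0^-)=0$ and $u_N\chi=(\bar\Lambda v)(0^-)$.

Write $w^-=\max\{-w,0\}$. Choose $M$ so large that $\int_{\R^-}e^{Mx}(\uu'+q\uz')\le u_N$, and let $n=\int_{\R^-}e^{Mx}(v^-+q\zeta^-)$. The computation leading to \eqref{L1}, applied to negative parts, gives
\[
n'\le Cn-u_N\chi^-+\chi^-\int_{\R^-}e^{Mx}(\uu'+q\uz')\le Cn .
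\]
Since $n(0)=0$, we have $v\ge0$ and $\zeta\ge0$ for all time, and hence $\chi\ge0$. Integrating \eqref{pert} now gives
\[
\frac d{dt}\int_{\R^-}(v+q\zeta)\,dx=-u_N\chi+(u_N-u_-+q)\chi=(q-u_-)\chi\ge0 .
\]
This integral is positive at $t=0$, so it does not tend to zero. Since $H^2_\eps$ embeds in $L^1$, this contradicts \eqref{weighted}. The proof of Theorem \ref{t:sharp} is complete.\qed

\end{document}
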